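\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
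\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\La}{\Lambda}

\begin{document}

\title{On the genera of asymptotically optimal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a square prime power. We show that for at least
$x/(\log\log x)^{o(1)}$ integers $g\leq x$ there is a curve of genus
$g$ over $\F_q$ with at least $(\sqrt q-1)(g-1)$ rational points.
The curves are reductions of Shimura curves whose elliptic points
can be varied while the area stays fixed.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the set of genera in which the
Drinfeld-Vl\u adu\c t bound is attained. Let $N_q(g)$ be the largest
number of rational points on a smooth, projective, geometrically
connected curve of genus $g$ over $\F_q$. The bound states that
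$N_q(g)\leq (\sqrt q-1+o(1))g$ as $g\to\infty$; see \cite{DV}. When
$q$ is a square, the work of Ihara \cite{Ihara} shows that the set
$$
\cG_q:=\{g\ |\ N_q(g)\geq (\sqrt q-1)(g-1)\}
$$
is infinite, cf. also \cite{TVZ}. It is not known whether
$N_q(g)/g$ converges. Elkies, Howe, Kresch, Poonen, Wetherell and
Zieve \cite{EHKPWZ}, answering a question of Serre, proved that its
lower limit is positive. Their curves are double covers, and for
square $q$ their bound is less than half of $\sqrt q-1$.

Csirik, Wetherell and Zieve \cite{CWZ} examined whether covers can
be dispensed with. They showed that the number of integers up to $x$
which are genera of modular curves $X_0(N)$ is, up to constant
factors, between
$$
\frac{x}{\log x}\exp\big(0.8(\log\log\log x)^2\big)
\quad\text{and}\quad \frac{x}{(\log x)^{1/4}}.
$$
For a general square $q$, Shimura curves of prime level supply
$\gg x/\log x$ elements of $\cG_q$ up to $x$. We know of no
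published construction giving more than $x/(\log x)^{1-o(1)}$ such
genera.

We prove that the loss of a power of $\log x$, which is unavoidable
for $X_0(N)$, does not occur for $\cG_q$. For every square $q$ there
is a constant $C$ such that
\begin{equation}\label{eqMain}
\#\{g\in \cG_q\ |\ g\leq x\}\geq
x\exp\big(-(\log\log\log\log x)^{C}\big)
\end{equation}
for all large $x$ (Theorem \ref{thmMain}). Hence the trivial upper
bound $x$ is correct up to a factor smaller than every positive
power of $\log\log x$. This falls short of showing that $\cG_q$ has
positive density, and the convergence of $N_q(g)/g$ remains open.
The obstacle is described in Remark \ref{remLimit}.

The genus of a Shimura curve is an area term minus a correction from
elliptic points, and by Eichler's theory the correction is a
combination of class numbers. We make the coefficients of this
combination into independent digits. The class numbers come from
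Atkin-Lehner involutions and form roughly a geometric progression.
The digits are set by a level structure built from a linear code
over $\F_4$, and they do not affect the area. The genera obtained in
this way lie in one class to a large modulus, and we move this class
by means of the elliptic points of order $3$. The totally real field
grows slowly with $x$, because its places above $2$ are used to tell
the involutions apart. The final count uses the second moment
argument of Romanov \cite{Romanov}.

\subsection*{Notation}

We fix $q=\ell^2$, a power of the prime $p$. Implied constants
depend only on $q$, and $x$ is sufficiently large.

\vspace{0.1in}

$n=\lceil\log\log x\rceil$.

$k$ = the least even integer with $2^{k/2}\geq \log n$.

$L=2^{k-1}n$, so that $L\asymp n(\log n)^2$.

$Y=\exp((\log n)^{3/2})$, so that $n\log Y=o(L)$.

$\Delta_K$, $h_K$ = the absolute discriminant and class number of a
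number field $K$.

$\Nr$ = the reduced norm.

\vspace{0.1in}

The letter $\cW$ stands for $\exp(k^C)$, where $C$ depends only on
$q$ and may change from one occurrence to the next. A quantity is
\textit{small} if it is at most $\cW$. A positive rational number
has \textit{small height} if its numerator and denominator are
small. Note that $\log n$ is small and that $\cW=n^{o(1)}$. All
estimates are uniform in the auxiliary choices made below.

\section{Shimura curves and level structures}

\subsection{Shimura curves}
Let $F\neq\Q$ be a totally real field, with ring of finite adeles
$\A_f$. Let $B$ be a quaternion algebra over $F$ which is split at
exactly one real place, and let $G$ be the algebraic group
$B^\times/F^\times$. For a compact open subgroup $U$ of $G(\A_f)$ put
$$
X_U:=G(F)\backslash (\C-\R)\times G(\A_f)/U.
$$
The number of components of this compact curve is
\begin{equation}\label{eqKappa}
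\kappa(U)=[\A_f^\times:F_+^\times\A_f^{\times 2}\Nr(U)],
\end{equation}
where $F_+^\times$ is the group of totally positive elements. On the
canonical model the components are conjugate over $F$, so they have
a common genus $g(U)$. Let $\mu(U)$ be the total hyperbolic area of
$X_U$ divided by $2\pi$.

\begin{thm}[Ihara]\label{thmIhara}
Let $\fp$ be a prime of $F$ of norm $\ell$ at which $B$ is split. If
$U=\PGL_2(\cO_\fp)\times U^\fp$, then $g(U)\in\cG_q$.
\end{thm}
\begin{proof}
We recall how to pass from the torsion-free case to ours. Let
$\tilde U$ be the preimage of $U$ in $(B\otimes\A_f)^\times$. Choose
a compact open normal subgroup
$U'=\GL_2(\cO_\fp)\times U'^{\fp}$ of $\tilde U$ with $U'^\fp$
sufficiently deep. The Shimura curve $X'$ of $B^\times$ of level
$U'$ has a smooth proper model at $\fp$, on which $\tilde U$ acts
through a finite group. If the $g_i'$ are the genera of the
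components of $X'$, then the special fibre has
$(\ell-1)\sum(g_i'-1)$ supersingular points, and the square of
Frobenius acts on these points as a central idele; see
\cite{Carayol}, \cite{IharaSurvey}, \cite{Morita}.

The quotient of this model by $\tilde U$ is a smooth model of $X_U$;
see \cite[Notes on Ch. 8 and 10]{KM}. The centre acts trivially on
it, so the images of the supersingular points are $\F_q$-rational.
If $\delta$ is the degree of the quotient map, there are at least
$(\ell-1)\sum(g'_i-1)/\delta$ such images. By the Hurwitz formula
this is at least $(\ell-1)\kappa(U)(g(U)-1)$. A geometric component
containing the largest number of them is the required curve.
\end{proof}

Fix a compact open subgroup $U^0$. An \textit{elliptic class} $\xi$
is a $G(F)$-orbit of triples $(\tau,hU^0,\gamma)$ such that
$1\neq\gamma\in G(F)$ fixes $\tau\in\C-\R$ and $hU^0$. The
\textit{order} of $\xi$ is the order of $\gamma$. Let $e(\xi)$ be
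the order of the cyclic group stabilizing $(\tau,hU^0)$. The element
$u(\xi):=h^{-1}\gamma h$ of $U^0$ is well defined up to conjugacy.

\begin{lem}\label{lemGenus}
Let $U\subset U^0$ be open, and let $P_U(\xi)$ be the probability
that a random $U^0$-conjugate of $u(\xi)$ lies in $U$. Then
$$
2g(U)-2=\frac{[U^0:U]}{\kappa(U)}
\Big(\mu(U^0)-\sum_\xi\frac{P_U(\xi)}{e(\xi)}\Big).
$$
\end{lem}
\begin{proof}
By Gauss-Bonnet,
$\kappa(U)(2g(U)-2)=[U^0:U]\mu(U^0)-\sum_{z'}(1-1/e_{z'})$, where
$e_{z'}$ is the order of the stabilizer of $z'\in X_U$. The points
above $z\in X_{U^0}$ are the orbits on $U^0/U$ of the stabilizer
$C_z$ of $z$. Their contribution to the sum is the number of orbits
minus $[U^0:U]/\#C_z$. By Burnside's lemma this equals
$(\#C_z)^{-1}\sum_{\gamma\neq1}\#\mathrm{Fix}(\gamma)$. Finally,
$\#\mathrm{Fix}(\gamma)=[U^0:U]P_U(\xi)$ for the corresponding
$\xi$.
\end{proof}

\subsection{Linear codes}
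The \textit{zero set} of a vector is the set of indices of its
vanishing coordinates. The proof of the next lemma encodes a Boolean
circuit by constraints, as is customary in complexity theory.

\begin{lem}\label{lemCode}
There are integers $D<m\leq 12n$, depending only on $n$ and $k$,
with the following property. Let $0\leq t_I<2^n$ be integers indexed
by the subsets $I\subset\{1,\dots,k\}$. Then there is a subspace
$E\subset\F_4^{k+m}$ of dimension $D$ which contains, for every $I$,
exactly $3t_I$ vectors with zero set $I$.
\end{lem}
\begin{proof}
We first work over $\F_2$, starting with the variables
$b_1,\dots,b_k$ and $y_0,\dots,y_{n-1}$. A \textit{gate} introduces
a new variable $z$ and an equation $z=\phi\psi$, where $\phi,\psi$
are affine forms in the earlier variables. With $2^k-k-1$ gates we
obtain all squarefree monomials in the $b_i$. Every function of
$b=(b_i)$ is then given by an affine form. This applies to the $j$th
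binary digit $\tau_j$ of $t_I$, where $I$ is the zero set of $b$.
With $n$ further gates we obtain affine forms
$$
c_0=0,\qquad c_{j+1}=c_j+(y_j+\tau_j)(\tau_j+c_j).
$$
Here $c_{j+1}=c_j$ if $y_j=\tau_j$, and $c_{j+1}=\tau_j$ otherwise.
Thus $c_n\neq0$ if and only if $\sum y_j2^j<t_I$. For given $b$,
the gate equations therefore have exactly $t_I$ solutions with
$c_n\neq0$.

Now let the variables range over $\F_4=\{0,1,\omega,\omega^2\}$. A
variable $z$ lies in $\F_2$ if and only if $z+\omega$ and
$z+\omega^2$ are non-zero. For $\phi,\psi,z\in\F_2$, we have
$z=\phi\psi$ if and only if
$$
\phi+\omega(z+1),\qquad \psi+\omega(z+1),\qquad
\phi+\omega\psi+\omega^2(z+1)
$$
are non-zero. Homogenize all these forms, and $c_n$, by means of one
more variable $z_0$. There are now $D=2^k+2n\leq 3n$ variables.
Together with $z_0$ itself we have $m=2D+3(2^k-k-1+n)\leq12n$ linear
forms. Let $E$ be the image of the map $\F_4^D\to\F_4^{k+m}$ given
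by $b_1,\dots,b_k$ and these forms. The map is injective. A vector
with zero set $I$ has $z_0\neq0$, and each of the three values of
$z_0$ gives $t_I$ such vectors.
\end{proof}

\subsection{Hurwitz units}\label{SecHur}
Let $F_u$ be a finite unramified extension of $\Q_2$. In the
quaternion algebra $(-1,-1)$ over $F_u$, let $\La$ be the
$\cO_u$-order with basis $\bi,\bj,\bk,(1+\bi+\bj+\bk)/2$. The $24$
Hurwitz units form a group $\tilde A_4$, whose image modulo $2\La$
is the alternating group $A_4$. Let $S_u$ be the group
$\tilde A_4(1+2\La)$ modulo scalars. Since $A_4$ has trivial centre,
these scalars are $\equiv1\pmod 2$. Hence we have homomorphisms
$$
\rho_u:S_u\to A_4,\qquad \Nr:S_u\to(1+2\cO_u)/(1+4\cO_u),
$$
and $\ker\rho_u$ is a pro-$2$ group. Let $\beta_u:S_u\to\Z/2\Z$ be
the composite of $\Nr$ with a character which is non-trivial on
$-1$.

\begin{lem}\label{lemHur}
If $\gamma\in S_u$ has order $2$, then $\rho_u(\gamma)=1$ if and
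only if $\beta_u(\gamma)\neq0$.
\end{lem}
\begin{proof}
A representative of $\gamma$ has reduced trace $0$. If it equals
$1+2y$ with $y\in\La$, then $y$ has trace $-1$ and
$\Nr(1+2y)=-1+4\Nr(y)$. Otherwise we may assume that it equals
$\bi+2y$. Then $y$ has trace $0$, so
$y\in\cO_u\bi+\cO_u\bj+\cO_u\bk$ and $\Nr(\bi+2y)\equiv1\pmod4$.
\end{proof}

The two cases occur for $\bi+\bj+\bk$ and for $\bi$, which have
norms $3$ and $1$.

\subsection{Primes in ray classes}
We use the following form of Linnik's theorem.

\begin{lem}\label{lemPrimes}
There is an absolute constant $c$ with the following property. Let
$F$ be a number field of degree $d$, let $\alpha\in\cO_F$ be prime
to an ideal $\fm\neq(1)$, and put $\cQ=\Delta_Fd^dN\fm$. If
$X\geq\cQ^c$, then at least $X/(\cQ^c\log X)$ rational primes in
$(X,2X]$ are norms of totally positive integers
$\pi\equiv\alpha\pmod\fm$.
\end{lem}
\begin{proof}
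Apply \cite[Thm. 1.4]{TZ} to the narrow ray class field modulo
$\fm$, at $X$ and at $2X$. Its relative error is below any given
constant once $c$ is large. A possible exceptional zero $\beta$
reduces the main term by at most a factor
$O(1/(1-\beta))=\cQ^{O(1)}$, by Stark's bound recalled in
\textit{loc. cit.} The primes of degree greater than one are
negligible, and at most $d$ primes have the same norm.
\end{proof}

\section{Congruence subgroups with many genera}

Write $\ell=p^a$. By Zsigmondy's theorem there is a prime $s>3$
modulo which $p$ has order $8a$. Let $F_0\subset\Q(\zeta_s)$ be the
fixed field of the subgroup generated by $p^a$. It is totally real
and has a prime of norm $\ell$. Let $j$ be minimal with $2^j>k$, let
$s_1,\dots,s_j$ be the first primes $\equiv1\pmod{24p}$ other than
$s$, and put
$$
F:=F_0(\sqrt{s_1},\dots,\sqrt{s_j}).
$$
The degree $d$ of $F$ is even and $O(k)$. The conductor $f$ is prime
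to $6$, and $f=\exp(o(k))\leq\log n$. In particular, $\Delta_F$ and
$h_F$ are small. The completions of $F$ above $2$, $3$ and $p$ are
those of $F_0$. Fix a prime $\fp$ of norm $\ell$ and distinct places
$u_1,\dots,u_k$ above $2$, all different from $\fp$.

Let $r_0,\dots,r_{k+1}$ be the first primes $\equiv1\pmod{24}$ which
are inert in $\Q(\sqrt{s_1})$ and prime to $pf$. They are of size
$k^{O(1)}$. Let $R$ be their product, and fix a place $\fr_j$ above
each $r_j$. The places above $r_j$ have even residue degree, so
every rational integer prime to $r_j$ is a square at these places.

\begin{defn}\label{defAdm}
Let $0\leq i\leq k$. A totally positive $\pi_i\in\cO_F$ is
\textit{admissible} (for the index $i$) if its norm is a prime
$p_i>6pfR$ and the following hold.
\begin{enumerate}
\item $\pi_i\equiv3\pmod8$ at $u_i$ if $i\geq1$, and
$\pi_i\equiv1\pmod 8$ at all other places above $2$.
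\item $p_i\equiv1\pmod3$ if $i\geq1$, and $p_0\equiv2\pmod3$.
\item $\pi_i$ is a non-square at $\fr_i$, and a square at all other
places above $R$.
\end{enumerate}
\end{defn}

Conditions (1)--(3) can be imposed by a congruence modulo $24R$. By
quadratic reciprocity,
\begin{equation}\label{eqRec}
r_j\text{ is a non-square at }\pi_i\iff i=j.
\end{equation}
We will always take $p_1$ small, $p_0>\sqrt x$, and
\begin{equation}\label{eqSizes}
2^{2^{i-2}n}<p_i\leq 2\cdot2^{2^{i-2}n}\qquad(2\leq i\leq k).
\end{equation}
Using Lemma \ref{lemPrimes}, fix admissible $\pi_1,\dots,\pi_{k-2}$
of these sizes. The elements $\pi_0,\pi_{k-1},\pi_k$ will vary. Let
$D$ and $m$ be as in Lemma \ref{lemCode}.

\begin{lem}\label{lemV}
There is a set $V$ of $m$ places of $F$, whose norms $Q_v$ are
distinct primes $\equiv7\pmod{12}$ in $(Y,2Y]$, such that:
\begin{enumerate}
\item The integers
$$
M:=4^{-D}\prod_{v\in V}(Q_v+1),\qquad
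M':=\prod_{v\in V}\frac{Q_v-1}{2}
$$
are coprime, $4|M$, and all odd prime factors of $M$ exceed $n^2$.
\item Each of $r_0,\dots,r_k,\pi_1,\dots,\pi_{k-2}$ has the same
quadratic character at all $v\in V$, and $r_{k+1}$ is a non-square
at all $v\in V$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the primes $Q\in(Y,2Y]$ which are $7$ modulo $12$, $1$
modulo $f$, and a fixed non-residue modulo $r_{k+1}$. They split
completely in $F$, and $r_{k+1}$ is a non-residue modulo $Q$. The
modulus $12fr_{k+1}$ is at most $\log Y$, and none of its odd prime
factors divides $Q+1$. Discard those $Q$ which are $\pm1$ modulo
some other prime up to $n^2$. Since $\log Y/\log n\to\infty$, the
fundamental lemma of the sieve and the Bombieri-Vinogradov theorem
(see \cite{HR}) show that
$$
\gg \frac{Y}{(\log Y)^2(\log n)^2}\geq \frac{Y}{(\log Y)^4}
$$
primes remain.

From these choose $4^km$ primes one after another, so that no prime
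larger than $n^2$ divides $Q^2-1$ for two of them. This is possible,
because at each step there are at most $n^{1+o(1)}$ prime divisors
to avoid, and each excludes $O(Y/n^2)$ candidates. Pick a place
above each chosen prime. By the pigeonhole principle, some $m$ of
these places satisfy (2). Part (1) follows from the construction,
since $m>D$, $4|Q_v+1$, and $(Q_v-1)/2$ is odd.
\end{proof}

Fix $V$. We have $\log M=O(n\log Y)=o(L)$. As $M$ has $O(n\log Y)$
odd prime factors, all larger than $n^2$, the set
$$
\Sigma:=\{\sigma\in(\Z/M\Z)^\times\ |\ \sigma\equiv3\ (\mathrm{mod}\ 4)\}
$$
has at least $M/5$ elements.

\begin{lem}\label{lemW}
For each $\sigma\in\Sigma$ there is a place $w$ of $F$ at which
$\pi_1$ is a non-square and all the $r_j$ are squares, and whose
norm is a prime $Q$ satisfying
$$
Q\equiv\sigma\ (\mathrm{mod}\ M),\quad Q\equiv7\ (\mathrm{mod}\ 12),
\quad \log Q=o(L),\quad Q\nmid p\,p_1\cdots p_{k-2}\prod_{v\in V} Q_v.
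$$
\end{lem}
\begin{proof}
The integer $3fRp_1$ is odd and small, hence prime to $M$. We may
therefore require $Q\equiv\sigma\pmod M$, $Q\equiv1\pmod{3fR}$ and
$(p_1/Q)=-1$. By Lemma \ref{lemPrimes} for the field $\Q$, more than
$M$ primes $Q\leq M^{O(1)}$ satisfy these conditions, so the listed
primes can be avoided. The prime $Q$ splits completely in $F$, and
$(p_1/Q)$ is the product of the quadratic characters of $\pi_1$ at
the places above $Q$. One of these characters is $-1$.
\end{proof}

\begin{notn}\label{notMain}
Fix $\sigma$ and $w$. Let $\pi_0,\pi_{k-1},\pi_k$ be admissible, of
the sizes stated above, with $\pi_{k-1}\equiv\pi_k\equiv1$ modulo
every place in $V\cup\{w\}$. Let $J$ be the set of
$i\in\{1,\dots,k\}$ such that $\pi_i$ is a non-square at $w$. Thus
$1\in J$.

Let $B$ be ramified at $\pi_0$ and at $d-1$ real places, isomorphic
to $(-1,-1)$ at $u_1,\dots,u_k$, and split elsewhere. It exists
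because $d$ and $k$ are even. Let $U^0=\prod_v U_v^0$, where $U^0_v$
is
\begin{itemize}
\item the group $S_{u_i}$ of $\S$\ref{SecHur}, if $v=u_i$;
\item the normalizer of an Iwahori subgroup, if $v$ divides
$R\pi_1\cdots\pi_k$;
\item the image of the unit group of a maximal order, otherwise.
\end{itemize}
For $1\leq i\leq k$, let $\alpha_i:U^0\to\Z/2\Z$ be the parity of
the valuation of $\Nr$ at $\pi_i$. Let $\beta_w:U^0\to\Z/2\Z$ be the
quadratic character of $\Nr$ at $w$. Define a normal subgroup $U^1$
of $U^0$ by the equations
\begin{equation}\label{eqLink}
\beta_{u_i}=\alpha_i\quad(1\leq i\leq k),\qquad
\beta_w=\sum_{i\in J}\alpha_i.
\end{equation}
Reduction at the $u_i$, at $V$ and at $w$ gives a surjection
$$
\rho:U^0\to\bar G:=A_4^k\times\prod_{v\in V}\PGL_2(\F_{Q_v})
\times\PGL_2(\F_Q).
$$
Identify $A_4$ with $\F_4\rtimes\F_4^\times$, and fix an embedding
of it into each $\PSL_2(\F_{Q_v})$. For $E\subset\F_4^{k+m}$ as in
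Lemma \ref{lemCode}, the group $E\rtimes\F_4^\times$ is a subgroup
of $A_4^{k+m}$, with $\F_4^\times$ embedded diagonally. Let
$\cD\subset\PGL_2(\F_Q)$ be the dihedral group of order $12$
generated by $z\mapsto\zeta_6z$ and $z\mapsto1/z$. Put
$$
U_E:=U^1\cap\rho^{-1}\big((E\rtimes\F_4^\times)\times\cD\big).
$$
\end{notn}

By Theorem \ref{thmIhara}, $g(U_E)\in\cG_q$. We next compute this
genus. The stabilizers of points of $X_{U^0}$ embed into the fixed
compact $2$-adic Lie group $S_{u_1}$. Hence all $e(\xi)$ divide an
integer $e_0$ which depends only on $q$, and $e_0\mu(U^0)\in\Z$ by
Lemma \ref{lemGenus}. The volume formula \cite[Ch. IV]{Vigneras}
gives
\begin{equation}\label{eqArea}
\mu(U^0)=c_F(p_0-1)\prod_{i=1}^k(p_i+1).
\end{equation}
Here $c_F$ is the product of $2^{2-d-k}|\zeta_F(-1)|$ and of local
factors at the $u_i$ and above $R$. It does not depend on the
$\pi_i$, and both $c_F$ and $1/c_F$ are small.

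\begin{lem}\label{lemIndex}
There is a rational number $\lambda$ of small height, independent of
$E$ and $\pi_0$, such that
$$
\frac{[U^0:U_E]}{\kappa(U_E)}=\lambda MQ(Q^2-1)
\prod_{v\in V}\frac{Q_v(Q_v-1)}{2}.
$$
\end{lem}
\begin{proof}
The characters $\alpha_i$ and $\beta_{u_i}$ take arbitrary values on
$\ker\rho$, and $J\neq\emptyset$. Thus $[U^0:U^1]=2^{k+1}$ and
$\rho(U^1)=\bar G$. Since $(E\rtimes\F_4^\times)\times\cD$ has order
$36\cdot4^D$, the formula holds with
$$
\lambda=\frac{2^{k+1}12^{k}}{36}\cdot\frac{2^m}{\kappa(U_E)}.
$$
The elements of $E\rtimes\F_4^\times$ lift to elements of $U^1$ of
square norm, by using Hurwitz units at the $u_i$. Hence $\Nr(U_E)$,
taken modulo squares, does not depend on $E$. At $\pi_0$ it consists
of the units, as at a generic place, so it does not depend on
$\pi_0$ either.

Let $\mathcal U$ be the group of unit ideles which are squares at
$V$. Modulo squares, $\Nr(U_E)$ and $\mathcal U$ differ only at the
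$O(dk)$ places dividing $2R\pi_1\cdots\pi_k$ or equal to $w$. So
replacing $\Nr(U_E)$ by $\mathcal U$ changes (\ref{eqKappa}) by a
small factor. The group
$\A_f^\times/F_+^\times\A_f^{\times2}\mathcal U$ has a subgroup of
index at most $2^dh_F$ which is a quotient of $(\Z/2\Z)^V$. The
kernel comes from square classes of $F^\times$ with even valuations
everywhere, so it has order at most $2^dh_F$. Therefore the power of
two $2^m/\kappa(U_E)$ has small height.
\end{proof}

\begin{notn}
Let $H$ be the sum of $1/e(\xi)$ over the elliptic classes of order
$3$ for which the elements $\rho_{u_i}(u(\xi))$, $1\leq i\leq k$,
have the same image in $\F_4^\times$. For $I\subset\{1,\dots,k\}$,
let $H_I$ be the sum of $1/e(\xi)$ over the classes of order $2$ for
which $u(\xi)$ lies in $U^1$, has square norm at all $v\in V$, and
satisfies $\{i\ |\ \alpha_i(u(\xi))\neq0\}=I$. Put
$$
a_I:=e_03^{\#I}H_I\in\Z,\qquad
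y_I:=\begin{cases}6(Q+1),&\text{if $\#(I\cap J)$ is even;}\\
8(Q-1),&\text{if $\#(I\cap J)$ is odd.}\end{cases}
$$
\end{notn}

\begin{prop}\label{propGenus}
If $E$ is attached to the integers $t_I$ by Lemma \ref{lemCode},
then
$$
2g(U_E)-2=\mu-\lambda_3M'(Q-1)-\lambda_2M\sum_Ia_Iy_It_I,
$$
where $\lambda_2=3^{1-k}\lambda/e_0$ and
$\lambda_3=2\cdot4^{-k}\lambda H$. The number
$\mu:=\mu(U_E)/\kappa(U_E)$ is independent of $E$ and lies in
$\lambda_2M\Z$.
\end{prop}
\begin{proof}
The assertions on $\mu$ follow from Lemma \ref{lemIndex} and
$e_0\mu(U^0)\in\Z$. We apply Lemma \ref{lemGenus}. If
$u(\xi)\notin U^1$, then $P_{U_E}(\xi)=0$. Otherwise $P_{U_E}(\xi)$
is the proportion of the $\bar G$-conjugacy class of $\rho(u(\xi))$
which lies in $(E\rtimes\F_4^\times)\times\cD$. Reduction at
$v\in V$ preserves the order of $\xi$, since $Q_v\nmid e_0$. Hence
only the orders $2$ and $3$, which occur in $A_4$, contribute.

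For a prime $Q\equiv7\pmod{12}$, the elements of order $3$ in
$\PGL_2(\F_Q)$ form one class of size $Q(Q+1)$. The involutions of
square determinant form one class of size $Q(Q-1)/2$, and the other
involutions form one of size $Q(Q+1)/2$. These three classes meet
$\cD$ in $2$, $3$ and $4$ elements, respectively.

A class $\xi$ of order $3$ has $u(\xi)\in U^1$, and it contributes
only if it is counted in $H$. In that case the relevant elements of
$E\rtimes\F_4^\times$ form a coset of $E$, so
$$
P_{U_E}(\xi)=\frac{4^D}{4^k\prod_vQ_v(Q_v+1)}\cdot\frac{2}{Q(Q+1)}.
$$
A class of order $2$ contributes only if it is counted in some
$H_I$. By Lemma \ref{lemHur} and (\ref{eqLink}),
$\rho_{u_i}(u(\xi))=1$ exactly for $i\in I$. Thus the relevant
elements are the vectors of $E$ with zero set $I$. The class at $w$
is determined by (\ref{eqLink}), and we get
$$
P_{U_E}(\xi)=\frac{3t_I}{3^{k-\#I}\prod_v\big(Q_v(Q_v-1)/2\big)}\cdot
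\frac{y_I}{Q(Q^2-1)}.
$$
Multiply both expressions by the quantity in Lemma \ref{lemIndex}.
\end{proof}

\begin{lem}\label{lemSize}
The numbers $H$ and $H_I$ are positive. Moreover, $H$,
$H_\emptyset$ and $H_{\{1\}}$ are small, and for every $I$
$$
H_I=2^{o(n)}\prod_{i\in I}p_i^{1/2}.
$$
\end{lem}
\begin{proof}
We count embeddings by Eichler's method, cf.
\cite[Ch. III]{Vigneras}. Let $\gamma\in G(F)$ have order $2$ or $3$
and generate a CM field $K$. Let $T=K^\times/F^\times$, and let
$\Omega=\prod\Omega_v$ be the set of fixed points of $\gamma$ in
$G(\A_f)/U^0$. Up to a factor of at most $2$, the number of elliptic
classes conjugate to $\gamma$ is $\#T(F)\backslash\Omega$.

If $v\nmid6\pi_0$, then $\gamma$ fixes in the tree of $\PGL_2(F_v)$
exactly an apartment, a vertex or the midpoint of an edge, according
as $v$ is split, inert or ramified in $K$. If $v=\pi_0$, then
$\#\Omega_v\leq2$. For $v|6$, the set $T(F_v)\backslash\Omega_v$ is
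finite, and there are only $O(1)$ possible local situations. Assume
$\Omega\neq\emptyset$. It follows that $\Omega_v$ always consists of
$O(1)$ orbits of $T(F_v)$, whose stabilizers are commensurable, with
bounded indices, with the image of the units of $K\otimes F_v$. For
all but $O(dk)$ places there is one orbit and the stabilizer is this
image. Hence $T(\A_f)$ has a small number of orbits on $\Omega$, and
each gives between $h_K/\cW$ and $\cW h_K$ elliptic classes. The
conditions defining $H$ and $H_I$ are constant on these orbits.

Next, we prove positivity. The field $F(\sqrt{-3})$ is inert at
$\pi_0$, and split at the places dividing $R\pi_1\cdots\pi_k$. It
embeds into $B$, and at every $u_i$ we can conjugate the resulting
$\gamma$ of order $3$ to the same Hurwitz unit. Thus $H>0$. Given
$I$, put
$$
\nu:=\prod_{i\in I}\pi_ir_i\prod_{0\leq j\leq k+1,\ j\notin I}
r_j^{\epsilon_j},\qquad \epsilon_j\in\{0,1\}.
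$$
By (\ref{eqRec}), we can choose the $\epsilon_j$ with $j\leq k$ so
that $-\nu$ is a non-square at $\pi_0$, and a square at $\pi_j$ for
$1\leq j\leq k$, $j\notin I$. By Lemma \ref{lemV}(2), we can then
choose $\epsilon_{k+1}$ so that $\nu$ is a square at all $v\in V$.
If $r_j\nmid\nu$, then $-\nu$ is a square above $r_j$, by Definition
\ref{defAdm}(3). At $u_i$, the square class of $\nu$ is that of
$\Nr(\bi+\bj+\bk)$ if $i\in I$, and that of $\Nr(\bi)$ otherwise. So
$K=F(\sqrt{-\nu})$ embeds into $B$. No place dividing
$R\pi_1\cdots\pi_k$ is inert in $K$, and $\nu$ is a unit at all
other places. Therefore $\Omega\neq\emptyset$ for
$\gamma=\sqrt{-\nu}$. The resulting classes satisfy (\ref{eqLink})
and are counted in $H_I$.

All elements of order $3$ in $G(F)$ are conjugate, and
$F(\sqrt{-3})$ has small discriminant, so $H$ is small. The
conjugacy class of an involution is determined by its norm modulo
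squares. For those counted in $H_I$, the norm has odd valuation at
the $\pi_i$ with $i\in I$, possibly at places above $R$, and nowhere
else. There is a small number of such square classes. For each of
them, $\Delta_K$ is $\prod_{i\in I}p_i$ times a small integer. In
particular, $H_\emptyset$ and $H_{\{1\}}$ are small.

It remains to show that $h_K=2^{o(n)}\Delta_K^{1/2}$. The regulator
of $K$ is within a factor $2^d$ of that of $F$, so it lies between
$1/\cW$ and $\cW$. The number of roots of unity in $K$ is small. By
the class number formula, it suffices to show that the residue
$\varrho$ of $\zeta_K$ at $1$ is $2^{o(n)}$. We have
$\varrho\leq(\log\Delta_K)^{2d}$ by \cite{Louboutin}, and
$\log\Delta_K=O(L)$. In the other direction, $\Q\subset F\subset K$
is a tower of normal extensions. For such a field Stark \cite{Stark}
proved that $\varrho\gg1/\log\Delta_K$, or else $\varrho\gg1-\beta$
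for a real zero $\beta$ of the zeta function of a quadratic
subfield. A quadratic subfield of $K$ is unramified at $p_i$, since
$K/F$ ramifies at no more than one of the $d$ places above $p_i$.
Its discriminant is therefore small, and $1-\beta\geq1/\cW$.
\end{proof}

Put $A:=\lfloor2^{2L/5}\rfloor$.

\begin{prop}\label{propDigits}
There is a small $\cW_0\geq1$, independent of the choices in
Notation \ref{notMain}, with the following property. Put
$\Theta:=\cW_0MA$. As $E$ varies, $2g(U_E)-2$ takes at least $A/\cW$
values in the interval $[\mu-\Theta,\mu]$.
\end{prop}
\begin{proof}
Fix $\epsilon\in\{0,1\}$. Since $1\in J$, for each $0\leq j<2^{k-1}$
there is a unique $I$ with
$$
\sum_{i\in I,\ i\geq2}2^{i-2}=j,\qquad
\#(I\cap J)\equiv\epsilon\ (\mathrm{mod}\ 2).
$$
Write $a_j$ and $t_j$ for $a_I$ and $t_I$. By (\ref{eqSizes}) and
Lemma \ref{lemSize}, $a_0$ is small and $a_j=2^{nj/2+o(n)}$. The
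last of the $a_j$ exceeds $A$. By repeated division with remainder,
every integer $0\leq h\leq A$ can be written as
$$
h=h_0+\sum_{j\geq1}h_ja_j,\qquad 0\leq h_j\leq2^{n/2+o(n)}.
$$
Taking $t_0=h_0$ and $t_j=a_0h_j$ for $j\geq1$, we get
$\sum a_jt_j=a_0h$ with all $t_j<2^n$.

The two values of $\epsilon$ involve disjoint sets of digits. Hence
$\sum_Ia_Iy_It_I$ takes all the values $ch+c'h'$ with
$0\leq h,h'\leq A$, where
$$
c=6(Q+1)a_\emptyset,\qquad c'=8(Q-1)a_{\{1\}}.
$$
These values include all multiples of $\gcd(c,c')$ between $cc'$ and
$A$. The greatest common divisor is small, and $cc'=2^{o(L)}$. So
the sum takes at least $A/\cW$ values in $[0,A]$. Since
$\lambda_3M'(Q-1)\leq2^{o(L)}\leq A$, the claim follows from
Proposition \ref{propGenus}.
\end{proof}

For $\sigma\in\Sigma$, let $\cG(\sigma)$ be the set of genera
$g(U_E)\leq x$ obtained by varying $\pi_0,\pi_{k-1},\pi_k$ and $E$.

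\begin{prop}\label{propCount}
$\#\cG(\sigma)\geq x/(\cW M)$.
\end{prop}
\begin{proof}
Put $N:=(p_{k-1}+1)(p_k+1)$ and $N_0:=2^{3L/4}$, so that
$N_0\leq N\leq5N_0$. The conditions on $\pi_{k-1}$ and $\pi_k$ can
be imposed by congruences to a modulus of norm $2^{o(L)}$. By Lemma
\ref{lemPrimes} and the divisor bound, $N$ takes at least
$2^{-o(L)}N_0$ values. Fix one pair $(\pi_{k-1},\pi_k)$ for each
value. Since $\lambda$ has small height, it is constant on a set
$\cN$ of at least $2^{-o(L)}N_0$ of these values. For $N\in\cN$,
Lemma \ref{lemIndex}, (\ref{eqSizes}) and (\ref{eqArea}) give
$$
\mu=C_0N(p_0-1),\qquad C_0=2^{L/4+o(L)},
$$
with $C_0$ independent of $N$ and $\pi_0$. Put
$$
X:=\frac{x}{10C_0N_0},\qquad Z:=\frac{\Theta}{C_0}=2^{3L/20+o(L)}.
$$
Then $X=x^{1-o(1)}$. Let $\cP$ be the set of norms in $(X,2X]$ of
admissible elements $\pi_0$. By Lemma \ref{lemPrimes},
$\#\cP\geq X/(\cW\log X)$. For $(N,p_0)\in\cN\times\cP$ we have
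$\mu\leq x$, so all the resulting genera are at most $x$.

Let $S$ be the number of pairs of elements $(N,p_0)$, $(N',p_0')$ of
$\cN\times\cP$ with
$$
|N(p_0-1)-N'(p_0'-1)|\leq Z.
$$
Fix $N,N'$ and put $e=\gcd(N,N')$. The integer $h=Np_0-N'p_0'$ has
at most $2Z/e+1$ possible values, each of size $O(N_0)$. If $h=0$,
the two elements coincide, because $X>5N_0$. If $h\neq0$, the
solutions are of the form $p_0=b+jN'/e$, $p_0'=b'+jN/e$, with $j$ in
an interval of length $Xe/N_0$. These linear forms in $j$ have
determinant $\pm h/e\neq0$. By the upper bound sieve \cite{HR}, the
number of $j$ for which both are prime is
$$
\ll(\log\log N_0)^2\frac{Xe}{N_0(\log X)^2}.
$$
Now $\log\log N_0$ is small, and
$\sum_{N,N'}\gcd(N,N')\ll N_0^2\log N_0\leq Z(\#\cN)^2$. Hence
$$
S\leq\#\cN\,\#\cP+\cW\frac{(\#\cN)^2ZX}{N_0(\log X)^2}.
$$
The second term dominates, since
$Z\#\cN/N_0\geq2^{L/10}\geq(\log X)^2$.

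By the Cauchy-Schwarz inequality, the number of intervals
$[j\Theta,(j+1)\Theta)$, $j\in\Z$, which contain one of our values
$\mu$ is at least
$$
\frac{(\#\cN\,\#\cP)^2}{S}\geq\frac{XN_0}{\cW Z}\geq\frac{x}{\cW\Theta}.
$$
By Proposition \ref{propDigits}, each such interval gives at least
$A/\cW$ genera with $\mu-\Theta\leq2g-2\leq\mu$. A given genus
arises in this way from at most two intervals. As $\Theta=\cW_0MA$,
the proposition follows.
\end{proof}

\begin{thm}\label{thmMain}
Let $q$ be a square prime power. There is a constant $C$ such that,
for all sufficiently large $x$, at least
$$
x\exp\big(-(\log\log\log\log x)^C\big)
$$
integers $g\leq x$ satisfy $N_q(g)\geq(\sqrt q-1)(g-1)$.
\end{thm}
\begin{proof}
Let $g\in\cG(\sigma)$. By Lemmas \ref{lemIndex} and \ref{lemSize},
the numbers $\lambda_2$ and $\lambda_3$ are positive and have small
height. Clearing denominators in Proposition \ref{propGenus}, we
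find small positive integers $b,b'$ such that
$$
b(2g-2)+b'M'(\sigma-1)\equiv0\pmod M.
$$
Since $M'$ is prime to $M$, for given $g,b,b'$ this congruence has
at most $b'$ solutions $\sigma$. Hence any integer belongs to
$\cG(\sigma)$ for only a small number of $\sigma$. By Proposition
\ref{propCount},
$$
\#\bigcup_{\sigma\in\Sigma}\cG(\sigma)\geq
\frac{1}{\cW}\cdot\frac M5\cdot\frac{x}{\cW M}\geq\frac{x}{\cW}.
$$
The union is contained in $\cG_q$ by Theorem \ref{thmIhara}, and
$k=O(\log\log\log\log x)$.
\end{proof}

\begin{cor}
For every square $q$ there is a set of positive integers, with
$x/(\log\log x)^{o(1)}$ elements up to $x$, along which $N_q(g)/g$
tends to $\sqrt q-1$.
\end{cor}
\begin{proof}
Combine (\ref{eqMain}) with the Drinfeld-Vl\u adu\c t bound.
\end{proof}

\begin{rem}\label{remLimit}
We have not tried to optimize $\cW$, but better bookkeeping alone
would not give positive density. The terms in Proposition
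\ref{propGenus} carry as factors $\zeta_F(-1)$ and relative class
numbers of CM extensions of $F$. We cannot exclude that these
numbers have a large common divisor, which would confine all the
genera we construct to a single residue class. Nor can we keep $F$
fixed: the estimate $\log M=o(L)$ requires $2^k/\log Y\to\infty$,
and $F$ must have at least $k$ places above $2$.
\end{rem}

\end{document}
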